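\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{prop}[Theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{Rainbow spanning trees in nearly optimally bounded colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloured graph is rainbow if no colour appears on it twice. In a proper edge-colouring of $K_n$ each colour has at most $n/2$ edges, and such a colouring need not contain a rainbow copy of a given spanning tree. In the first part of this paper we show that, for some $\gamma>0$ and all large $n$, the bound $n/2-20$ forces a rainbow copy of every spanning tree with at least $n^{1-\gamma}$ non-leaves, whatever its maximum degree. Consequently every properly coloured $K_n$ contains a rainbow copy of every tree with at most $n-44$ vertices and at least $n^{1-\gamma}$ non-leaves. This proves a conjecture of Montgomery, Pokrovskiy and Sudakov for all trees except those that consist almost entirely of leaves. In the second part we prove the conjecture of Benzing, Pokrovskiy and Sudakov that the bound $\alpha n$, for any $\alpha<1/2$, suffices for all spanning trees of maximum degree at most $\beta n/\log n$. We also show that this becomes false if the degree condition is removed.
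\end{abstract}

\section{Introduction}
We are interested in which trees have a rainbow copy in a properly edge-coloured complete graph. A colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if it uses no colour twice. A colouring is \emph{globally $b$-bounded} if each colour has at most $b$ edges, and \emph{$T$-rainbow} if it contains a rainbow copy of $T$. Every proper colouring of $K_n$ is globally $n/2$-bounded. It may have only $n-1$ colours, in which case a rainbow spanning tree must use every vertex and every colour.

Such questions originate in the theory of Latin squares. The Ryser--Brualdi--Stein conjecture predicts that a properly $n$-coloured $K_{n,n}$ has a rainbow matching with $n-1$ edges. Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY} found $n-O(\log n/\log\log n)$ edges, and Montgomery \cite{MRBS} obtained $n-1$ for large $n$. For paths, Maamoun and Meyniel \cite{MM} gave proper colourings of $K_n$ with no rainbow Hamilton path, and Andersen \cite{And} conjectured that a rainbow path on $n-1$ vertices always exists. After approximate results \cite{APS,BM}, this was recently proved for large $n$ by Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP}.

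For general trees there are two natural ways to create some room. The first is to make the colour classes smaller. Benzing, Pokrovskiy and Sudakov \cite{BPS} proved that, for small constants $\alpha,\beta>0$, a proper, globally $\alpha n$-bounded colouring is $T$-rainbow for every spanning tree $T$ of maximum degree at most $\beta n/\log n$. They suggested that any $\alpha<1/2$ should suffice and, separately, that the degree condition might be unnecessary. For trees of bounded degree the first statement follows from work of Ehard, Glock and Joos \cite{EGJ}.

The second way is to make the tree smaller. Montgomery, Pokrovskiy and Sudakov \cite{MPS} showed that every properly coloured $K_n$ contains a rainbow copy of every tree with $n-o(n)$ vertices. They conjectured \cite[Conjecture 11.1]{MPS} that $o(n)$ can be replaced by an absolute constant. This is known for paths \cite{BMMP}. M\"uyesser and Pokrovskiy \cite{MPharm} proved it for trees of bounded degree in the colourings given by addition in an abelian group.

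Our main result makes progress in both directions. Call a vertex of a tree \emph{inner} if it is not a leaf.

\begin{Theorem}\label{main}
There is a constant $\gamma>0$ such that the following holds for all large $n$. Let $T$ be a tree on $n$ vertices with at least $n^{1-\gamma}$ inner vertices. Then every proper, globally $(n/2-20)$-bounded colouring of $K_n$ is $T$-rainbow.
\end{Theorem}

By the example in \cite{MM}, the bound is best possible up to the additive constant. The hypothesis on $T$ holds whenever $\Delta(T)\le n^\gamma/2$, but it also allows vertices of degree $n-o(n)$. We deduce the conjecture of Montgomery, Pokrovskiy and Sudakov for all such trees, and a polynomial saving for the remaining ones.

\begin{Theorem}\label{almost}
Let $\gamma$ be as above and let $n$ be large. Every properly coloured $K_n$ contains a rainbow copy of
\begin{enumerate}[(i)]
\item every tree with at most $n-44$ vertices, at least $n^{1-\gamma}$ of which are inner;
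\item every tree with at most $n-4n^{1-\gamma/8}$ vertices.
\end{enumerate}
\end{Theorem}

We also settle the question from \cite{BPS} about the constant $\alpha$.

\begin{Theorem}\label{half}
For every $\alpha<1/2$ there is a $\beta>0$ such that, if $T$ is a tree on $n$ vertices with $\Delta(T)\le\beta n/\log n$, then every proper, globally $\alpha n$-bounded colouring of $K_n$ is $T$-rainbow.
\end{Theorem}

Both Theorem \ref{main} and Theorem \ref{half} need some hypothesis on $T$. Proposition \ref{counter} gives, for some $\alpha<1/2$, proper, globally $\alpha n$-bounded colourings that miss a spanning tree with three inner vertices. Thus the two strengthenings proposed in \cite{BPS} do not hold simultaneously.

Our proofs use several earlier ideas. Embedding a tree by successive matchings into random sets comes from \cite{MPS}, and the distinction between colourings that are close to and far from optimal comes from \cite{MPSdec}. Matchings between two random sets and one arbitrary set, as well as sorting networks, are used in \cite{MPHP}. Rainbow switches for such networks were constructed in \cite{BMMP} using work of Janzer \cite{Jan}. Our absorber follows Montgomery \cite{MRBS} in absorbing pairs that are completed by a fixed ``identity'' element, while carrying a bounded remainder. We need it for sparse and dependent random sets, and we give a direct construction that requires no analysis of the algebraic structure of the colouring.

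Section \ref{matchings} contains the results on rainbow matchings. Theorem \ref{main} is proved in Section \ref{many}, and Theorems \ref{almost} and \ref{half} in Section \ref{few}. The construction and some open problems are in Section \ref{conc}.

\subsection*{Notation}
The colouring is denoted by $c$. An \emph{element} is a vertex or a colour. A colour $f$ is \emph{present} at $v$ if some edge at $v$ has colour $f$, and $\pi(f)$ is the proportion of vertices at which $f$ is present. Thus $\sum_f\pi(f)=n-1$. A hypergraph is \emph{linear} if any two of its edges share at most one point. We write $x\ll y$ if the constant $x$ is sufficiently small in terms of $y$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the fixed constants, and $n$ is always large.

\section{Rainbow Matchings}\label{matchings}
The goal of this section is Lemma \ref{perfect}, which finds a rainbow perfect matching between two sets that are close to random. We first introduce random labels and show that they give almost perfect matchings. If the colouring has many colours to spare, short augmenting paths finish the job. Otherwise we build an absorber that wastes only three colours.

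In this section and the next we fix constants
\[
0<\gamma\ll\delta_1\ll 1/k\ll\zeta\ll\delta_2\ll1,
\]
where $k$ is an integer, and a proper colouring $c$ of $K_n$. Put
\[
\eps=n^{-\zeta},\qquad \mu=n^{-1/k},\qquad \sigma=\frac1n\sum_f\pi(f)(1-\pi(f)).
\]
We call $c$ \emph{tight} if $\sigma<\eps^2$, and then set $\delta=\delta_1$ and $\tau=n^{-150/k}$. Otherwise $c$ is \emph{loose}, and we set $\delta=\delta_2$ and $\tau=n^{-15\delta}$.

A colour is \emph{full} if $\pi(f)\ge1-\eps$, \emph{common} if $\pi(f)\ge\mu$, and \emph{rare} if it is not common. In a tight colouring,
\begin{equation}\label{tight}
\sum_{f\text{ not full}}\pi(f)\le\eps n .
\end{equation}
Hence in that case at most $\eps n^2/2$ edges have a colour that is not full, there are $(1\pm2\eps)n$ full colours, and there are at most $\eps n/\mu$ other common colours. In a loose colouring we fix the following subgraph.

\begin{Observation}\label{gain}
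Let $c$ be loose and put $\kappa=1-\sigma/4$. There is a spanning subgraph $G$ of $K_n$ in which all degrees are $n/2\pm n^{2/3}$ and each colour is present at no more than $\kappa n/2+n^{2/3}$ vertices.
\end{Observation}
\begin{proof}
Write $\bar\pi=1-\pi$ and $h(v)=\frac1n\sum_{u\ne v}\bar\pi(c(uv))$. Then $0\le h\le1$ and $\sum_vh(v)=\sigma n$. Give $uv$ the weight
\[
x(uv)=1+\tfrac14\bigl(\bar\pi(c(uv))-h(u)-h(v)+\sigma\bigr)\in[1/2,3/2].
\]
The weights at a vertex sum to $n\pm2$. The sum of $h$ over the vertices at which $f$ is present is at least $(\sigma-\bar\pi(f))n$. So twice the total weight of colour $f$ is at most
\[
n\pi(f)\bigl(1+(\bar\pi(f)+\sigma)/4\bigr)-(\sigma-\bar\pi(f))n/2\le\kappa n.
\]
Keep each edge $e$ independently with probability $x(e)/2$ and apply Chernoff's bound.
\end{proof}

\subsection{Tools}
\begin{Theorem}[Molloy and Reed \cite{MR}]\label{nibble}
The edges of a linear $3$-uniform hypergraph of maximum degree at most $\Delta$ can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ matchings.
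\end{Theorem}

\begin{Lemma}[Montgomery \cite{Mtrees}]\label{template}
For all large $h$ there is a bipartite graph of maximum degree at most $100$, with parts $I$ and $J_1\cup J_2$, where $|I|=3h$ and $|J_1|=|J_2|=2h$, such that for every $J\subset J_2$ of size $h$ there is a perfect matching between $I$ and $J_1\cup J$.
\end{Lemma}

Large stars will be embedded by the following rounding lemma. See \cite{GRSZ} for related results on matchings with budgets.

\begin{Lemma}\label{round}
Let the edges of a bipartite graph be divided into types $E_1,\dots,E_b$ with $b\le n$, and let $x$ be a fractional matching of total weight at most $n$. Then there is a matching $M$ with
\[
\sum_j\bigl||M\cap E_j|-x(E_j)\bigr|=O(b^{1/3}n^{2/3}).
\]
\end{Lemma}
\begin{proof}
We may assume that $x$ is an extreme point among the fractional matchings with the given values $x(E_j)$. Let $F$ be the set of edges of weight strictly between $0$ and $1$. Suppose that $t_2$ saturated vertices have $F$-degree $2$ and that $t_3$ have larger $F$-degree. No saturated vertex has $F$-degree $1$, so $|F|\le t_2+t_3+b\le3n$ by extremality.

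Let $e$ be the number of ends of edges of $F$ at vertices other than the $t_2$ just mentioned. Then $3t_3\le e=2|F|-2t_2\le2t_3+2b$, so $e\le6b$. Delete the corresponding edges. What remains of $F$ consists of paths and cycles along which the weights alternate between two values with sum $1$.

Put $L=\lceil(n/b)^{1/3}\rceil$, and delete $O(n/L)$ further edges so that every component has at most $L$ edges. Independently in each component, choose one of its two alternating matchings with the probability given by its weight. Add all edges of weight $1$ to obtain $M$. The variance of $|M\cap E_j|$ is at most $L|F\cap E_j|$, so the expected total error is $O(b+n/L+\sqrt{bLn})$.
\end{proof}

The next lemma is a one-sided, weighted variant of Janzer's method \cite{Jan} for finding cycles without conflicts.

\begin{Lemma}\label{cycle}
Let $j\ge2$ and let $\Gamma$ be a loopless multigraph with $N\ge1$ nodes, none of them isolated. Suppose that every node and every edge carries a set, and that each edge $e$ is given a further set $\Phi(e)$. Assume that, for every edge $e$ and node $x$, at most an $s$-fraction of the edges $e'=xx'$ at $x$ are such that the set carried by $e'$ or by $x'$ meets $\Phi(e)$.

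If $0<sN^{1/j}<1/(64j^4)$, then $\Gamma$ has a closed walk of length $2j$ with the following property. For each of its edges $e$, the set $\Phi(e)$ is disjoint from the sets carried by the other $2j-1$ edges and by the $2j-2$ nodes other than the ends of $e$, all counted by position.
\end{Lemma}
\begin{proof}
Let $P$ be the transition matrix of the simple random walk on $\Gamma$. Weight a closed walk by the product of the reciprocal degrees of its nodes. The closed walks of length $2i$ have total weight $S_i=\operatorname{tr}P^{2i}$. The spectrum of $P$ is real and contains $1$, so $S_j\ge1$, and H\"older's inequality gives $S_{j-1}\le N^{1/j}S_j$.

Fix $i$ with $j<i\le2j$. Consider the closed walks $x_0e_1x_1\dots e_{2j}x_0$ in which the set of $e_1$ or of $x_1$ meets $\Phi(e_i)$, and put $L=(N^{1/j}/s)^{1/2}$. By fixing the second half of the walk, we see that those with $P^{j-1}(x_1,x_j)\le LP^j(x_0,x_j)$ have total weight at most $sLS_j$. As $P^j(y,x)=P^j(x,y)\deg x/\deg y$, the others have total weight at most
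\[
\frac1L\sum_{x',y}\frac{\deg x'}{\deg y}P^{j-1}(x',y)^2=\frac{S_{j-1}}L .
\]
The sum of the two bounds is at most $2(sN^{1/j})^{1/2}S_j$. Weights are invariant under the $4j$ rotations and reflections, so some closed walk avoids this event for all $i$ and all of these symmetries.

Now take an edge $e$ of this walk and any other edge, or any node that is not an end of $e$. There are two subwalks of length $j$, one in each direction, whose first step uses that edge or enters that node. One of them does not contain $e$, and the conclusion follows.
\end{proof}

\subsection{Random labels}\label{labels}
Let $M$ and $M'$ be two matchings in the complete bipartite graph between the vertices and the colours. Call a vertex $u$ \emph{special} if $(v,c(uv))\in M'$ for some $v$. Let $q$ and $g\le1$ be multiples of $1/n$ with $n^{-\delta}\le q\le g^2/6$. We label the elements in three stages.
\begin{enumerate}[(1)]
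\item Independently with probability $g$, \emph{release} each edge of $M$ (that is, both its ends) and each element not covered by $M$.
\item Independently \emph{select} each edge of $M'$ with both ends released, and each released element not covered by $M'$. Use the probability, $q/g^2$ or $q/g$, that makes the overall chance of selection equal to $q$.
\item Give each element an independent uniform label. It is taken from $(0,q]$ if the element is selected or is an end of a selected edge, from $(q,g]$ if it is any other released element, and from $(g,1]$ otherwise.
\end{enumerate}
Each label is uniform on $(0,1]$. It is a function of at most four independent random variables, each of which influences at most four labels. Two elements are \emph{linked} if their labels depend on a common variable. So each element is linked to at most $16$ elements, including itself, and pairwise unlinked elements have independent labels.

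A vertex \emph{class} of \emph{density} $p$ is the set of vertices with labels in an interval of length $p$ whose ends are multiples of $1/n$. Colour classes of density $p$ are defined in the same way, and from now on ``class'' always has this meaning. A class is \emph{free} if its interval lies in $(q,g]$. Let $A$ be the vertex class of $(0,q]$, and let $B$ and $D$ be the vertex class and the colour class of $(g-q,g]$.

Below, a \emph{triple} is $(u,v,c(uv))$, where $uv$ ranges over the ordered edges of $K_n$, or over those of $G$. Any two coordinates of a triple determine the third.

\begin{Lemma}\label{typical}
With high probability the following hold for all classes.
\begin{enumerate}[(a)]
\item A class of density $p$ contains $p|S|\pm n^{0.6}$ elements of $S$, whenever $S$ is $V(K_n)$, a neighbourhood in $G$, the set of vertices at which a given colour is present in $K_n$ or in $G$, or the set of full colours.
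\item Let $U$ be a free vertex class and $F$ a free colour class, both of density at least $p\ge n^{-0.1}$. For any two vertices $u,u'$ there are at least $p^3n/4$ vertices $v\in U$ with $c(uv),c(u'v)\in F$. If $u$ is not special, there are at least $pqn/4$ vertices $v\in A$ with $c(uv)\in F$. Every common colour has at least $\mu q^2n/4$ edges between $A$ and $B$.
\item Order the three coordinates arbitrarily. Let $P$ be any set of at most $n$ values of the first, and let $I$ be a class of density $p$ for the third. Let $d(y)$ count the triples with first coordinate in $P$ and second coordinate $y$, and let $d_I(y)$ count those whose third coordinate is moreover in $I$. Then $\sum_y(d_I(y)-pd(y))^2=O(n^{2.6})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider a sum of $O(n)$ bounded terms, each depending on $O(1)$ of the independent variables, with each variable influencing $O(1)$ terms. By McDiarmid's inequality it is within $n^{0.6}$ of its mean with probability $1-e^{-\Omega(n^{0.2})}$. We use this for polynomially many sums. It gives (a) at once.

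For (b), three distinct elements are all released with probability at least $g^3$. Given this, none is selected with probability at least $1/2$. So they lie in prescribed free classes with probability at least $p^3/2$. Similarly, given that $v\in A$, an element other than $v$ and its partner in $M'$ lies in a free class of density $p$ with probability at least $p/2$. All three statements follow.

For (c), if $x,y$ are the first two coordinates of a triple with third coordinate $z$, put $\chi(x,y)=\mathbf 1_{z\in I}-p$. Otherwise put $\chi(x,y)=0$. For all $x,x'$, the sum $\sum_y\chi(x,y)\chi(x',y)$ is within $n^{0.6}$ of its mean. This mean is at most the number of $y$ for which the two third coordinates are linked. For fixed $x$ these numbers add up to at most $16n$. Now sum over $x,x'\in P$.
\end{proof}

\begin{Lemma}\label{near}
Assume the conclusions of Lemma \ref{typical}. Let $U$ be a vertex class of density $p$. In (ii) and (iii), let $U'$ be a vertex class of density $p$ disjoint from $U$.
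\begin{enumerate}[(i)]
\item Let $P$ be any set of at most $pn$ vertices outside $U$, and let $F$ be a colour class of density $p$. There is a rainbow matching between $P$ and $U$, with colours in $F$, of size $|P|-O(n^{0.99})$.
\item Let $F$ be any set of at most $pn$ full colours. There is a rainbow matching between $U$ and $U'$, with colours in $F$, of size at least $(1-\eps)|F|-O(n^{0.99})$.
\item Let $c$ be loose and let $F$ be a colour class of density $\lceil\kappa pn\rceil/n$. There is a rainbow matching between $U$ and $U'$, with colours in $F$, of size $pn-O(n^{0.99})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume $p\ge n^{-0.01}$. Consider the linear hypergraph of triples whose coordinates lie in the three given sets, using only edges of $G$ in (iii). Put $\Delta_0=p^2n$ in (i) and (ii), and $\Delta_0=\kappa p^2n/2$ in (iii).

For each of the three parts, at least one of the other two parts is a class. So Lemma \ref{typical}(c) applies to the degrees in this part, and by (a) the predicted degrees are at most $\Delta_0+O(n^{2/3})$. Hence the amounts by which degrees exceed $\Delta=\Delta_0+n^{0.8}$ add up to $O(n^{2.6}/n^{0.8})$. Deleting $O(n^{1.8})$ edges reduces the maximum degree to $\Delta$.

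By (a), (c) and the Cauchy--Schwarz inequality, the number of edges is at least $t\Delta_0-O(n^{1.8})$, where $t$ is $|P|$, $(1-\eps)|F|$ and $pn$ in the three cases. The largest matching given by Theorem \ref{nibble} is large enough.
\end{proof}

Call a family of sets \emph{$m$-robust} if every set of at most $m$ elements is disjoint from some member of the family.

\begin{Observation}\label{sample}
Consider an $m$-robust family of sets, each consisting of at most $K=O(1)$ pairwise unlinked elements. In each member, prescribe for every element a class of density at least $p$, where $p^Km\ge n^{0.1}$. With probability $1-e^{-\Omega(n^{0.1})}$, the members whose elements all lie in their prescribed classes form an $\Omega(p^Km)$-robust family.
\end{Observation}
\begin{proof}
Greedily choose $\Omega(m)$ members with no links between them, and apply Chernoff's bound.
\end{proof}

\subsection{Perfect matchings}
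For tight colourings, constant $q$ and independent labels, a version of the next lemma with $100$ spare colours was deduced in \cite{BMMP} from \cite{MRBS}.

\begin{Lemma}\label{perfect}
With high probability the following holds. Let $A'$ and $B'$ be disjoint sets of non-special vertices with $|A'|=|B'|$, and let $D'$ be a set of colours, such that
\[
|A'\triangle A|,\ |B'\triangle B|,\ |D\setminus D'|\le\tau n.
\]
If $c$ is tight, assume also that $D'$ contains at least $|A'|+3$ common colours. Then there is a rainbow perfect matching between $A'$ and $B'$ with colours in $D'$.
\end{Lemma}

\begin{proof}[Proof when $c$ is loose]
Split $D$ into a class $D_1$ of density $\lceil\kappa qn\rceil/n$ and a class $D_0$. The latter has density at least $n^{-2\delta}$. Lemma \ref{near}(iii) gives a rainbow matching $N$ between $A'$ and $B'$, with colours in $D_1\cap D'$, that misses $O(\tau n)$ vertices. We enlarge it one edge at a time, using three new colours of $D_0\cap D'$ in each step.

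Let $u\in A'$ and $v\in B'$ be unmatched. By Lemma \ref{typical}(b), $u$ is joined in new colours of $D_0\cap D'$ to $\Omega(n^{1-6\delta})$ matched vertices of $B'$. Let $S\subset A'$ be the set of their partners. Define $S'\subset B'$ from $v$ in the same way. By Lemma \ref{typical}(c), $\Omega(n^{2-14\delta})$ edges between $S$ and $S'$ have a colour in $D_0$. For only $O(\tau n^2)$ of them is this colour used or outside $D'$.

Each remaining edge $a_1b_2$, with $a_1b_1,a_2b_2\in N$, gives an augmenting path $ub_1a_1b_2a_2v$. The colouring is proper, so for all but $O(n)$ choices the three new edges have distinct colours.
\end{proof}

\begin{proof}[Proof when $c$ is tight]
Let $\HH$ be the $3$-partite hypergraph in which $X_1$ and $X_2$ are copies of $V(K_n)$ and $X_3$ is the set of full colours. Its edges are the triples $(u,v,c(uv))$ with $c(uv)$ full and with pairwise unlinked entries. When we speak of links, or of avoiding a set, we do not distinguish the two copies of a vertex. The hypergraph is linear and has maximum degree at most $n$. All but $O(\eps n^2)$ pairs from different parts lie in an edge. A set is \emph{matchable} if it is the vertex set of a matching in $\HH$.

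A \emph{claw} consists of an edge $\{x_1,x_2,x_3\}$ with $x_i\in X_i$, called its \emph{centre}, and three edges $\{x_i\}\cup u_i$, such that the nine elements are pairwise unlinked. There are $(1-o(1))n^5$ claws. An \emph{absorber} for the claw is a set $Q$ of at most $12k$ elements, unlinked to each other and to $u_1\cup u_2\cup u_3$, such that both $Q$ and $Q\cup u_1\cup u_2\cup u_3$ are matchable. The claw is \emph{good} if its absorbers form an $n^{1-4/k}$-robust family.

\begin{Claim}\label{claws}
All but $o(n^5)$ claws are good.
\end{Claim}
\begin{proof}
Suppose that $\Omega(n^5)$ claws are not good. For each of them, let $\Phi$ consist of at most $n^{1-4/k}$ elements meeting all its absorbers, together with all elements linked to the claw. Let $S$ consist of the element of $u_1$ in $X_2$, the element of $u_2$ in $X_3$ and the element of $u_3$ in $X_1$. Let $S'$ consist of the other three elements of $u_1\cup u_2\cup u_3$. View the claw as an edge between nodes $S$ and $S'$ of a bipartite multigraph. This edge carries the centre, and each node carries its three elements.

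There are $O(n^3)$ nodes, so some subgraph has minimum degree $\Omega(n^2)$. A claw at a given node is determined by its centre. Prescribing one element of the centre or of the other node determines some $x_i$, and so leaves $O(n)$ claws. Hence Lemma \ref{cycle} applies with $j=k$ and $s=O(n^{-4/k})$.

Let $e_1,\dots,e_{2k}$ be the resulting closed walk. The $4k$ sets that it carries consist of pairwise unlinked elements. Let $Q$ be the union of these sets, leaving out those of $e_1$ and its two ends. Take the three outer edges of $e_i$ for even $i$ and the centre of $e_i$ for odd $i\ge3$. This matching covers exactly $Q$ and the two ends of $e_1$. Exchanging the roles of even and odd $i\ge2$ gives a matching that covers exactly $Q$. So $Q$ is an absorber for $e_1$ avoiding $\Phi(e_1)$, a contradiction.
\end{proof}

Fix $i\in\{1,2,3\}$. An edge $\{z\}\cup u$ with $z\in X_i$ occurs as $\{x_i\}\cup u_i$ in at most $n^3$ claws. By Claim \ref{claws} and averaging, there is a $z_i\in X_i$ for which $(1-o(1))n$ pairs $u$ occur in this way in at least $0.995n^3$ good claws. Call these pairs \emph{$i$-units}. They are disjoint, and they cover all but $o(n)$ elements of each of the two parts other than $X_i$.

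Given at most $100$ $i$-units, a \emph{socket} for them is a set $W$ of at most $1204k$ pairwise unlinked elements, disjoint from these units, such that $W\cup u$ is matchable for each of the given units $u$.

\begin{Claim}\label{sockets}
The sockets for any set of at most $100$ $i$-units form an $\Omega(n^{1-4/k})$-robust family.
\end{Claim}
\begin{proof}
Say $i=1$. There are at most $n^3$ ways to choose a centre containing $z_1$ together with pairs $u_2,u_3$. At least $n^3/2$ of them form a good claw with each of the given units. An element lies in $u_2\cup u_3$ for only $O(n^2)$ choices, so we can make such a choice with $u_2\cup u_3$ avoiding the forbidden set. Now pick an absorber for each of these claws in turn, avoiding the forbidden set, the given units and everything linked to earlier choices. The union of $u_2\cup u_3$ and these absorbers is a socket.
\end{proof}

Sockets absorb units, so we need a way to convert arbitrary elements into units. Call an element $x$ of $\HH$ \emph{regular} if it has degree at least $(1-\sqrt\eps)n$ and all but $\sqrt\eps n$ of its edges $\{x,y,y'\}$ have the following property: no unit containing $y$ has a link to a unit containing $y'$. Only $O(n)$ edges of $\HH$ violate this property, so $O(\sqrt\eps n)$ elements are irregular. A vertex is regular if both its copies are.

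Let $f_1,f_2,f_3\in X_3$ and let $x$ be a further element. A \emph{step} for $(f_1,f_2,f_3;x)$ consists of $13$ units, whose $26$ elements are pairwise unlinked, and $9$ edges of $\HH$. These edges cover, once each, $f_1,f_2,f_3,x$ and all elements of the units except for three regular colours.

\begin{Claim}\label{steps}
If $f_1,f_2,f_3,x$ are regular, then the $26$-element sets arising from their steps form an $\Omega(n)$-robust family.
\end{Claim}
\begin{proof}
To \emph{borrow} an element $y$ means to take a unit containing $y$, and we then say that the other element of this unit is \emph{freed}. By choosing the kind of unit we can choose which of the other two parts contains the freed element.

Choose independent uniformly random edges $e_1,e_2,e_3,e_4$ through $f_1,f_2,f_3,x$ respectively, and borrow their other eight elements. Do this so that $e_t$, for $t\le3$, frees a colour $f_t'$ and an element $w_t\in X_1$, while $e_4$ frees two elements $w_4,w_5\notin X_3$. For $f\in X_3$ and $w\notin X_3$, define $f*w$ as follows: take the edge containing $f$ and $w$, borrow its third element so as to free a colour, and let $f*w$ be that colour. Now form
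\[
(f_1'*w_2)*w_4,\qquad (f_2'*w_3)*w_5,\qquad f_3'*w_1 .
\]
Altogether this uses $13$ units and $9$ edges, and it leaves only these three colours uncovered.

Each of the first eight units depends on a single $e_t$. The other five depend on the $e_t$ with indices in
\[
\{1,2\},\quad\{1,2,4\},\quad\{2,3\},\quad\{2,3,4\},\quad\{1,3\}.
\]
Each element of a unit is, where it is defined, an injective function of any one edge on which it depends, the others being fixed. So it takes any given value with probability $O(1/n)$. Hence, with probability $1-o(1)$, all the required units exist and the three final colours are regular. The two arguments of each $*$ are independent, so with probability $1-o(1)$ the five required edges exist too.

Two units that depend on different index sets have a link with probability $O(1/n)$. The two units coming from the same $e_t$ have a link with probability $O(\sqrt\eps)$, by regularity. So we obtain a step with probability $1-o(1)$, and its units meet any given set of $m$ elements with probability $O(m/n)$.
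\end{proof}

Everything so far is independent of the labels. We will take elements of $X_1,X_2,X_3$ from $A,B,D$ respectively. Inside the first quarter of the interval of each of $A,B,D$, fix four disjoint classes numbered $0,1,2,3$. Class $0$ has density $\lfloor qn/8\rfloor/n$, and the others have density $p_0=\lceil n^{1-5/k}\rceil/n$. An $i$-unit is \emph{flexible} if its elements lie in the classes numbered $i$. Distinct flexible units are disjoint.

By Observation \ref{sample} and a union bound, and since $\delta_1\ll1/k$, with high probability we have the following.
\begin{itemize}
\item Each family in Claim \ref{sockets}, and each family of $i$-units, is $n^{1-4.5/k}$-robust when restricted to the classes numbered $0$.
\item Each family in Claim \ref{steps} is $\Omega(n^{1-130/k})$-robust when restricted to flexible units, and so is each family of $i$-units.
\end{itemize}
Assume these statements and the conclusions of Lemma \ref{typical}. Let $A',B',D'$ be given, and put $\ell=\lceil n^{1-140/k}\rceil$, so that $\tau n=o(\ell)$.

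\medskip\noindent\underline{Cleaning.} Use Lemma \ref{typical}(b) to cover greedily, by a rainbow matching between $A'$ and $B'$ with colours in $D'$, all irregular vertices of $A'\cup B'$ and all common colours of $D'$ that are not regular elements of $X_3$. This takes $O(\sqrt\eps n+\eps n/\mu)=o(\tau n)$ edges. Remove the covered elements from $A',B',D'$. Call the elements of $A'\subset X_1$, $B'\subset X_2$ and $D'\cap X_3$ \emph{available}. They are all regular, and there are at least $|A'|+3$ available colours.

\medskip\noindent\underline{Building the absorber.} Let $\mathcal U_i$ be the set of available flexible $i$-units, so $26\ell\le|\mathcal U_i|\le2p_0n$. Apply Lemma \ref{template} with $h=|\mathcal U_i|-13\ell$. Identify $\mathcal U_i$ with a subset of $J_2$, and identify $J_1$ with $2h$ further $i$-units. For each vertex of $I$, choose a socket for its neighbours in $J_1\cup\mathcal U_i$. Doing this for $i=1,2,3$ involves $O(p_0n)$ elements. So the further units and the sockets can be chosen available, pairwise disjoint and inside the classes numbered $0$. Let $W$ be the union of all these sockets and units, including the flexible ones. Then
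\begin{equation}\label{absorb}
\text{$W$ becomes matchable after removing any $13\ell$ units from each $\mathcal U_i$.}
\end{equation}
In particular, $W$ has equally many elements in the three parts.

\medskip\noindent\underline{Covering almost everything else.} Put $y=\lfloor|A'\setminus W|/3\rfloor=(1+o(1))qn/3$. In the last three quarters of the intervals of $A,B,D$, take disjoint classes $A_1,A_2,B_1,B_2,D_1,D_2$ of density $y/n$. Choose sets
\[
A^*\subset A\setminus(W\cup A_1\cup A_2),\quad B^*\subset B\setminus(W\cup B_1\cup B_2),\quad D^*\subset X_3\setminus(W\cup D_1\cup D_2)
\]
of available elements, each of size between $y-O(\tau n)$ and $y$. Apply Lemma \ref{near}(i) to $(A^*,B_1,D_1)$ and to $(B^*,A_1,D_2)$, and apply Lemma \ref{near}(ii) to $(A_2,B_2,D^*)$. Discard the edges that do not go from $A'$ to $B'$ with a colour in $D'$.

We obtain a rainbow matching that misses $O(\tau n)$ vertices of $A'\setminus W$. Delete edges until it misses exactly $\ell$ vertices of each of $A'\setminus W$ and $B'\setminus W$. At least $\ell+3$ available colours outside $W$ are then unused, and we keep exactly $\ell+3$ of them.

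\medskip\noindent\underline{Absorbing.} Let $f_1,f_2,f_3$ be three of these colours, and go through the other $3\ell$ leftover elements $x$ in turn. Each time, take a step for $(f_1,f_2,f_3;x)$ with previously unused units from $\mathcal U_1\cup\mathcal U_2\cup\mathcal U_3$, and replace $f_1,f_2,f_3$ by the three colours that it leaves uncovered. This is possible because only $O(\ell)$ elements have to be avoided.

We get a matching with $27\ell$ edges. If it uses $m_i$ units from $\mathcal U_i$, then counting covered elements in each part gives $\ell+m_i+m_j=27\ell$ for all $i\ne j$. So $m_1=m_2=m_3=13\ell$, and \eqref{absorb} completes the perfect matching.
\end{proof}

\section{Trees with Many Inner Vertices}\label{many}
In this section we prove Theorem \ref{main}, so let $T$ and $c$ be as in that theorem. We first embed a small set of \emph{hubs}, whose removal cuts $T$ into small pieces, and use enough rare colours while doing so. The children of hubs are then embedded using a matching between vertices and colours, and the rest of the pieces are embedded level by level using Lemma \ref{near}. What remains is a matching, which Lemma \ref{perfect} provides. If $T$ has many vertices adjacent to leaves, this matching consists of leaves. Otherwise it lies in the middle of long paths, and two routing networks make sure that the ends of these paths are joined up correctly.

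\subsection{Embedding the hubs}
If $c$ is tight, let $n-1-t$ be the number of common colours. By \eqref{tight} we have $t\le\eps n$.

\begin{Lemma}\label{hubs}
We can root $T$ and find a set $Z\subset V(T)$ containing the root, and a rainbow embedding $\varphi$ of $T[Z]$, with the following properties. Each component of $T-Z$ has at most $n^{0.001}$ vertices, and at most one vertex of $Z$ has its parent in that component. If $c$ is loose, then $|Z|=O(n^{0.999})$. If $c$ is tight, then $|Z|=O(\eps n)$ and $\varphi$ uses at least $t+3$ rare colours.
\end{Lemma}
\begin{proof}
In a rooted tree, repeatedly mark a lowest vertex whose remaining subtree has more than $n^{0.001}$ vertices, and delete that subtree. This marks at most $n^{0.999}$ vertices. Add the root and any other vertices that we wish, and close the set under taking lowest common ancestors, which at most doubles its size. The resulting set $Z$ has the two properties concerning components. If $c$ is loose or $t\le-3$, we embed $T[Z]$ greedily. So assume that $c$ is tight and $t\ge-2$.

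The \emph{rare degree} of a vertex is the number of rare colours present at it. It is always at least $t$. Every colour has $\pi(f)\le1-40/n$, so the average rare degree is at least $t+40(n-1-t)/n\ge37$. Hence the three vertices of largest rare degree have rare degree at least $35$. Let $H$ be the set of vertices of rare degree at least $\mu n$. By \eqref{tight}, $|H|\le\eps n/\mu=o(\mu n)$.

If $\Delta(T)\ge4$, let $T_*\subset T$ be a star with four edges, with its usual \emph{centre}. Otherwise let $T_*$ be a path on $11$ vertices, whose second, sixth and tenth vertices we call centres. Let $z\in\{1,3\}$ be the number of centres. Map the centres to the $z$ vertices of largest rare degree. Extend this greedily to a rainbow embedding of $T_*$ in which the $z+3$ edges at centres have rare colours and the other vertices avoid $H$. This is possible because each of these $z$ vertices either lies in $H$, or has rare degree at least $35$ while $|H|\le2$.

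Root $T$ in $T_*$. As $T$ has a matching of size $\Omega(n^{1-\gamma})$, we can choose $\max(t,0)$ disjoint edges outside $T_*$, which we call \emph{sites}. Construct $Z$ as above so that it contains $T_*$ and the sites.

Put $d=t-|H|$. If $d\ge1$, fix for each vertex outside $H$ a set of $d$ rare edges to vertices outside $H$, and regard them as arcs leaving this vertex. Call a vertex \emph{light} if it is outside $H$ and at most $2\max(d,0)$ arcs enter it. At least $n/3$ vertices are light.

Embed the rest of $T[Z]$ from the root downwards, treating the two vertices of a site together. Map each vertex greedily to a light vertex, with the following two exceptions at sites.

\smallskip
\underline{Case 1:} Fewer than $d+z+3$ rare colours have been used. Then $d\ge1$, and we map the site to an arc $uv$ of unused colour, with its upper vertex going to a light vertex $u$. There are at least $n/4$ admissible choices of $u$, and so at least $dn/4$ arcs to choose from. At most $2d|Z|+(d+11)\mu n$ arcs enter a used vertex, and at most $(d+6)\mu n$ have a used colour. So a suitable arc exists.

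\smallskip
\underline{Case 2:} Case 1 does not apply and some $v\in H$ is unused. Map the lower vertex of the site to $v$, and map the upper one to a vertex outside $H$ that is joined to $v$ by an unused rare colour. There are at least $\mu n-|H|-O(|Z|)$ admissible choices.

\smallskip
Case 1 occurs at most $\max(d,0)$ times, and never after Case 2. If $d\ge1$, we end with at least $(d+z+3)+(|H|-z)=t+3$ rare colours. If $d\le0$, we end with at least $z+3+\min(t,|H|-z)\ge t+3$.
\end{proof}

\subsection{Routing networks}
A \emph{switch} consists of three vertex-disjoint $4$-cycles $u_iv_iw_iv_i'$, for $i=1,2,3$, such that both of the edge sets
\[
\{u_iv_i,\ w_iv_i':1\le i\le3\}\qquad\text{and}\qquad\{u_iv_i',\ w_iv_i:1\le i\le 3\}
\]
are rainbow. If $c$ is tight, we require these two sets to have the same colours. We call them the two \emph{states} of the switch.

\begin{Lemma}\label{network}
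Assume the conclusions of Lemma \ref{typical}. Let $R_V$ and $R_C$ be a free vertex class and a free colour class of density $\rho\ge n^{-\delta/10}$, and suppose that $o(\rho^3n)$ elements are forbidden. Let $m=O(n^{1-\delta})$ be a power of two with $m\ge2$, and put $L=18\log_2m-7$.

For any disjoint sets $S,S'$ of $m$ vertices, there are a set of $m(L-1)$ further vertices in $R_V$ and a set of at most $2mL$ colours in $R_C$, none of them forbidden, with the following property. Every bijection $S\to S'$ is realised by $m$ disjoint paths of length $L$, which together are rainbow, have exactly these internal vertices, and use only these colours. If $c$ is tight, there are exactly $mL$ colours.
\end{Lemma}
\begin{proof}
We first show that there is a switch in $R_V$, with colours in $R_C$, that avoids any given $o(\rho^3n)$ elements. If $c$ is loose, Lemma \ref{typical}(b) lets us choose a switch greedily with twelve distinct colours.

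Let $c$ be tight, and consider only the permitted vertices of $R_V$ and the permitted full colours of $R_C$. Form a bipartite multigraph whose nodes are the ordered pairs of distinct vertices and the ordered pairs of distinct colours. For every vertex $u$, join $(v,v')$ to $(c(uv),c(uv'))$, whenever both are nodes, by an edge that carries $u$. By Lemma \ref{typical}(b), \eqref{tight} and convexity, there are $\Omega(\rho^7n^3)$ edges. There are $O(n^2)$ nodes, so some subgraph has minimum degree $\Omega(\rho^7n)$.

Apply Lemma \ref{cycle} to this subgraph with $j=3$ and $s=O(\rho^{-7}/n)$, where $\Phi(e)$ consists of the five elements of $e$ and its ends. We get a closed walk in which $(v_i,v_i')$ is joined to $(f_i,f_i')$ by an edge $u_i$ and to $(f_{i-1},f_{i-1}')$ by an edge $w_i$. Here indices are taken modulo $3$ and all the elements are distinct. This is a switch, and both states have the colours $f_i,f_i'$ for $i=1,2,3$.

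Join $v_i$ to $u_{i+1}$ and $v_i'$ to $w_{i+1}$, for $i=1,2$, by paths of length two. In one state the switch now takes its inputs $(u_1,w_1)$ to its outputs $(v_3,v_3')$ in order. In the other state it exchanges them, since three is odd.

The Bene\v s network \cite{Ben} on $m$ wires has $2\log_2m-1$ layers, each of which pairs up all the wires. Every permutation can be realised by choosing which of these pairs to exchange. Take a switch for each pair. Use paths of length two to join consecutive layers as the network prescribes, to join $S$ to the first layer, and to join the last layer to $S'$. All switches and paths can be found greedily by the above and Lemma \ref{typical}(b), since they involve only $O(m\log m)=o(\rho^3n)$ elements. Every route has length $9(2\log_2m-1)+2=L$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $Z$ and $\varphi$ from Lemma \ref{hubs}, and call the vertices of $Z$ hubs. In what follows, a \emph{component} is a component of $T-Z$. Its \emph{top} is its vertex closest to the root, so the parent of a top is a hub. A vertex outside $Z$ is \emph{pinned} if it has a child in $Z$. There are at most $|Z|$ pinned vertices, and each has just one such child.

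\begin{Claim}\label{cases}
At least one of the following holds.
\begin{itemize}
\item \emph{Leaf case:} at least $4n^{1-2\gamma}$ unpinned vertices outside $Z$ have a child that is a leaf.
\item \emph{Path case:} $T-Z$ contains $4n^{1-2\gamma}$ disjoint paths of length $\lceil\log^2n\rceil$, all of whose vertices are unpinned and have degree two in $T$.
\end{itemize}
\end{Claim}
\begin{proof}
Suppose that $b$ vertices are adjacent to leaves. If $b\ge n^{1-3\gamma/2}$, we are in the leaf case. Otherwise consider the tree formed by the inner vertices. It has at most $b$ leaves, and hence at most $b$ vertices of degree at least three. Delete the latter, and also the $b$ vertices adjacent to leaves of $T$. This leaves at most $2b$ paths, which contain at least $n^{1-\gamma}-2b$ vertices, all of degree two in $T$. Cut them into paths of the required length, and discard the at most $2|Z|$ that contain a hub or a pinned vertex.
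\end{proof}

Let $m$ be the power of two with $n^{1-\delta}\le m<2n^{1-\delta}$, and put
\[
r=\lceil\tau^2n\rceil/n,\qquad \rho=\lceil n^{1-\delta/10}\rceil/n .
\]
Put $\xi=n^{-\zeta/4}$ if $c$ is tight and $\xi=n^{-1/4000}$ if $c$ is loose. Then
\begin{equation}\label{errors}
|Z|^{1/3}n^{2/3}=o(\xi n)\qquad\text{and}\qquad\xi=o(r^3).
\end{equation}

\medskip\noindent\underline{Preparing the tree.}
In the leaf case put $q=m/n$. Choose $m$ of the vertices from Claim \ref{cases}, so that either all of them or none of them are tops, and call them \emph{ports}. For each port, set aside one leaf child as a \emph{final leaf}.

In the path case put $q=m/n+2r$ and $m'=4rn$, so that $2m+m'=2qn$. The components that have more than $n^{2\gamma}$ vertices for each of our paths in them contain at most $n^{1-2\gamma}$ of the paths in total. So we can choose \emph{network components} that together contain between $m$ and $2m$ paths and have at most $2mn^{2\gamma}$ vertices. Write their number of vertices as $w+2qn$. In them fix $m$ disjoint subpaths of our paths, called \emph{routes}. Of these, $m'$ have length $2L+2$ and the others have length $2L+1$, with $L$ as in Lemma \ref{network}.

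From each path outside the network components we may take a \emph{pair}, consisting of its second vertex and the only child of that vertex. Designate $\rho n-w$ pairs to be of the \emph{first kind}. Designate further pairs to be of the \emph{second kind}: $\rho n-w-m$ of them if $c$ is tight, and $\lceil8\rho n/\sigma\rceil$ if $c$ is loose. There are enough pairs by the choice of constants. They will make up for the vertices and colours that are set aside for the networks but not used there.

\medskip\noindent\underline{Choosing the labels.}
A \emph{star vertex} is a top that is not pinned, is not a port, and is not in a network component. Define $g$ so that there are $(1-g)n$ star vertices. By Claim \ref{cases} we have $g\ge n^{-2\gamma}$, so $q\le g^2/6$ and $\rho=o(g)$.

For a hub $y$, say that the vertex--colour pair $(v,c(\varphi(y)v))$ has \emph{type} $y$. If $y$ has $s_y$ children that are star vertices, give each pair of type $y$ the weight $s_y/((1-g)n)$. This is a fractional matching, because $c$ is proper. Let $M$ be the matching obtained from it by Lemma \ref{round}, or the empty matching if $g=1$. If there are ports and they are tops, obtain $M'$ in the same way, with ports in place of star vertices and $m$ in place of $(1-g)n$. Otherwise let $M'$ be empty. All special vertices lie in $\varphi(Z)$.

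Label the elements as in Section \ref{labels}. The number of unreleased edges of $M$ of type $y$ has mean $1-g$ times the number of edges of $M$ of that type, and its variance is at most the latter number. By Lemma \ref{round}, the Cauchy--Schwarz inequality and \eqref{errors}, the expected sum over $y$ of its distance from $s_y$ is $o(\xi n)$. The same argument compares the selected edges of $M'$ of type $y$ with the ports whose parent is $y$, as the selections have bounded dependence. Fix a labelling for which both sums are at most $\xi n$ and the conclusions of Lemmas \ref{typical} and \ref{perfect} hold. Fix \emph{reserve} classes $Y_V\subset B$ and $Y_C\subset D$ of density $r$.

Number the vertices of each component other than the network components in depth-first order, starting from the top. The child in a pair comes immediately after its parent. For each $j\ge2$, divide the $j$th vertices that are neither pinned nor final leaves into \emph{rounds} according to their role. The roles are: port, parent or child in a pair of the first or second kind, and none of these. There are $O(n^{0.001})$ rounds. We allot classes as follows.
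\begin{itemize}
\item Each round $S$ gets a vertex class of density $|S|/n$, except that rounds of children of the first kind get none.
\item Each round $S$ gets a colour class of density $|S|/n$, except for rounds of children of the second kind. These get none if $c$ is tight, and one of density $\lceil\kappa|S|\rceil/n$ if $c$ is loose.
\item In the leaf case, the interval $(0,q]$ is kept for the ports, both for vertices and for colours. If the ports are not tops, it is partitioned among their rounds.
\item In the path case, $R_V$ and $R_C$ are the classes of $(g-q-\rho,g-q]$.
\end{itemize}
All these classes can be chosen disjoint and inside $(0,g-q]$, with the vertex classes disjoint from $A$ except for those of ports. To see this, compare the densities with the $gn$ vertices of $T$ that are not star vertices. In the leaf case, the final leaves account for $B$ and $D$. In the path case, the $w+2qn$ vertices of network components and the $\rho n-w$ children of the first kind account for $A\cup B\cup R_V$. If $c$ is tight, the network components and the children of the second kind have $\rho n+2qn-m\ge\rho n+qn$ vertices, which accounts for $D\cup R_C$. If $c$ is loose, the network components account for $D$, and the rounds of children of the second kind save at least $2\rho n-n^{0.001}\ge\rho n$, which accounts for $R_C$.

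\medskip\noindent\underline{The network components.}
In the path case, choose sets $A'\subset A$ and $B'\subset B\setminus Y_V$ of $m$ unused vertices each. Embed the network components, apart from the interiors of the routes, from the top downwards into $R_V$ with colours in $R_C$. Each vertex has at most two embedded neighbours when it is reached, so Lemma \ref{typical}(b) lets us do this greedily.

Apply Lemma \ref{network} twice, avoiding all used elements: once between the images of the upper ends of the routes and $A'$, and once between the images of their lower ends and $B'$. From now on all vertices and colours of the two networks count as used. This stage uses exactly $w$ vertices of $R_V$. If $c$ is tight, it uses $w+m+O(|Z|)$ colours of $R_C$.

By Lemma \ref{typical}(a), we can give each round $S$ of children of the first kind its own set of at most $|S|$ unused vertices of $R_V$, with total shortfall $O(\xi n)$. If $c$ is tight, we can likewise give each round $S$ of children of the second kind its own set of at most $|S|$ unused full colours of $R_C$.

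\medskip\noindent\underline{The other components.}
We embed first all tops, then all second vertices, and so on, omitting the final leaves. A vertex is \emph{exceptional} if it is pinned or if the rules below fail to embed it. An exceptional vertex is embedded at the end of its level into $Y_V$, with its one or two edges to embedded vertices coloured from $Y_C$. By Lemma \ref{typical}(b) and \eqref{errors}, this is possible as long as there are $O(\xi n)$ exceptional vertices. In the rules we ignore all matching edges that contain an element used by $T[Z]$.
\begin{itemize}
\item A star vertex with parent $y$ is mapped to the vertex of an unreleased edge of $M$ of type $y$. Its edge to $\varphi(y)$ then has the colour of that edge of $M$. Ports that are tops are embedded in the same way, using selected edges of $M'$.
\item Let $S$ be a round that does not consist of children in pairs. The parents of its vertices lie in different components, so their images are distinct. Apply Lemma \ref{near}(i) to these images and the two classes of $S$.
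\item Let $S$ be a round of children in pairs. Their parents form a round of the same size, with a vertex class $U$. For the first kind, apply Lemma \ref{near}(i) to $U$, the subset of $R_V$ given to $S$, and the colour class of $S$. For the second kind, apply Lemma \ref{near}(ii) or (iii), according as $c$ is tight or loose, to $U$, the vertex class of $S$, and the colours allotted to $S$. Each matching edge whose end in $U$ is the image of a parent embeds the child of that parent.
\end{itemize}
The first rule fails for $O(\xi n)$ vertices. The second fails for $O(n^{0.99})$ vertices in each round, apart from a total of $O(|Z|)$. The third has the same losses, together with the shortfalls, a total of $O(\eps n)$ if $c$ is tight, and one loss for each exceptional parent. These parents come from the second rule, so failures do not accumulate. Hence there are indeed $O(\xi n)$ exceptional vertices. All allotted sets are disjoint, so the embedding is injective and rainbow.

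\medskip\noindent\underline{The final matching.}
In the leaf case, let $A'$ be the set of images of the ports and let $B'$ be the set of unused vertices. Both have size $m$, and they differ from $A$ and $B$ in $O(\xi n)$ vertices.

In the path case, exactly $m'$ vertices outside $A'\cup B'$ are unused. By Lemma \ref{typical}(b) we can greedily join each of them to a new vertex of $A'$ and a new vertex of $B'$, using unused colours of $D$. Remove these new vertices from $A'$ and $B'$. The two sets now differ from $A$ and $B$ in $O(rn)$ vertices.

In both cases let $D'$ be the set of unused colours. Then $|D\setminus D'|=O(rn)$, and $A'\cup B'$ contains no special vertex. If $c$ is tight, exactly $n-1-|A'|$ colours have been used, and at least $t+3$ of them are rare. So $D'$ contains at least $|A'|+3$ common colours. As $r=o(\tau)$, Lemma \ref{perfect} gives a rainbow perfect matching between $A'$ and $B'$ with colours in $D'$.

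In the leaf case this matching embeds the final leaves. In the path case we now have $m$ disjoint paths between the original sets $A'$ and $B'$, of which $m'$ have length two and the others have length one. Assign those of length two to the routes of length $2L+2$ and the others to the remaining routes. Set the two networks so that the ends of each route are joined to the ends of its path. This completes a rainbow copy of $T$.\qed

\section{Trees with Few Inner Vertices}\label{few}
In this section we prove Theorems \ref{almost} and \ref{half}. In view of Theorem \ref{main}, the main task is to treat trees that consist almost entirely of leaves. We embed the inner vertices first and then attach almost all leaves using Lemma \ref{round}. For Theorem \ref{half} we finish by augmenting paths, and we use reserved colours to correct the number of leaves at each vertex.

\subsection{Proof of Theorem \ref{almost}}
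For (i), pass to a complete subgraph on $N=v(T)+44$ vertices. Call a colour \emph{large} if it has more than $v(T)/2-20$ edges there. There are at most $2N$ large colours, and each is absent from $O(1)$ vertices. So, with high probability, a random set $S$ of $44$ vertices spans a rainbow clique and no large colour is absent from two vertices of $S$. Then each large colour has at least $42$ edges meeting $S$. After deleting $S$, every colour has at most $N/2-42=v(T)/2-20$ edges, and Theorem \ref{main} applies.

For (ii), we may assume by (i) that $T$ has fewer than $n^{1-\gamma}$ inner vertices. Reserve each element independently with probability $p=n^{-\gamma/8}$. With high probability, at every vertex there are at least $p^2n/2$ edges whose other end and colour are both reserved, and at least $n-3pn$ for which neither is.

Embed the inner vertices greedily, and suppose that the $j$th of them has image $x_j$ and needs $a_j$ leaves. Spread weight $a_j$ evenly over the pairs $(v,c(x_jv))$ in which both elements are unused and unreserved. There are at least $n-4pn\ge\sum_ja_j$ such pairs, so this is a fractional matching. Lemma \ref{round} embeds all but $O(n^{1-\gamma/3})=o(p^2n)$ leaves, and the rest can be embedded greedily using reserved elements.\qed

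\subsection{Proof of Theorem \ref{half}}
We may assume that $2\alpha=1-8\eta$ with $0<\eta\le1/100$. Take $\beta\ll\eta,\gamma$. The statement is then vacuous unless $n$ is large. By Theorem \ref{main} we may assume that $T$ has fewer than $n^{1-\gamma}$ inner vertices. Write $\Delta=\beta n/\log n$.

Index by $j$ the vertices of $T$ that are adjacent to $a_j\ge n^{\gamma/2}$ leaves. Deleting all these leaves gives a tree $T_0$ with $m\le2n^{1-\gamma/2}$ vertices. Put $N=n-m=\sum_ja_j$. As in \cite{BPS}, we embed $T_0$ in a random-greedy way: starting from a root, each vertex is mapped to a uniformly random vertex that keeps the embedding injective and rainbow. There are always at least $n-2m$ choices. Let $x_j$ be the image of the vertex with index $j$, and let $W$ be the set of unused vertices.

Reserve each colour independently with probability $\eta$. For $v\in W$, the \emph{pair} $(j,v)$ has \emph{type} $j$, \emph{colour} $c(x_jv)$ and \emph{weight} $a_j$. The weight of a set of types is the sum of their $a_j$. A pair whose colour does not appear on $T_0$ is \emph{spare} if this colour is reserved, and \emph{main} otherwise.

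\begin{Claim}\label{weights}
With high probability the following hold.
\begin{enumerate}[(a)]
\item The pairs of any one colour have total weight at most $(1-7\eta)n$.
\item At each $v\in W$, the main pairs have weight at least $(1-1.2\eta)n$ and the spare pairs have weight at least $0.8\eta n$. The same bounds hold for the numbers of main and spare pairs of each type.
\item For every set $J$ of types and every $Y\subset W$, the pairs in $J\times Y$ with reserved colours have weight $\eta|Y|\sum_{j\in J}a_j\pm o(n^2)$.
\end{enumerate}
\end{Claim}
\begin{proof}
We use Freedman's inequality in the following form. If a sequence of random variables takes values in $[0,2\Delta]$, and their conditional means given the past always sum to at most $s\le n$, then their sum exceeds $s+\eta n/20$ with probability at most $\exp(-\Omega(\eta^2n/\Delta))\le n^{-3}$. Here the implicit constant is absolute.

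A given colour is present at $x_j$ with conditional probability at most $2\alpha+o(1)$, which gives (a).

For (b), fix $v$ and track the total of $a_j$ over those $j$ for which $c(x_jv)$ has already been used on $T_0$. When we place $x_j$, the colour $c(x_jv)$ was used earlier with probability $O(m/n)$. It equals the new colour only if $v$ is the image of the parent, in which case $v\notin W$. At each step the new colour equals $c(x_iv)$ for at most one earlier $x_i$, and for each $i$ this has probability $O(1/n)$. So the increments lie in $[0,2\Delta]$ and their conditional means sum to $O(m)$. Hence at every $v\in W$ the pairs with colours on $T_0$ have weight at most $\eta n/10$. Each type has at most $m$ such pairs. Now (b) follows from Hoeffding's inequality for the reserved colours.

For (c), let $\chi(j,v)$ be $1-\eta$ or $-\eta$ according as $c(x_jv)$ is reserved or not. By McDiarmid's inequality, $|\sum_v\chi(i,v)\chi(j,v)|\le n^{0.6}$ for all $i\ne j$. So $\sum_v(\sum_{j\in J}a_j\chi(j,v))^2\le\Delta n^2+n^{2.6}=o(n^3)$, and we apply the Cauchy--Schwarz inequality.
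\end{proof}

Fix an outcome with these properties. By a \emph{matching} we now mean a set of main or spare pairs with distinct vertices and distinct colours. We need a matching with exactly $a_j$ pairs of each type $j$.

Join each of the $a_j$ missing leaves at $x_j$ to all $v$ for which $(j,v)$ is main. This gives a bipartite graph with $N$ vertices in each part and minimum degree at least $(1-1.2\eta)N$. A theorem of Csaba \cite{Csa} states that minimum degree $dN$, with $d\ge1/2$, forces a regular spanning subgraph of degree $\lfloor(d+\sqrt{2d-1})N/2\rfloor$. So we get one of degree at least $(1-2\eta)N$. Dividing by this degree gives a fractional matching between vertices and colours with total $a_j$ on type $j$, since by (a) no colour is overloaded. By Lemma \ref{round} there is a matching of main pairs, with at most $a_j$ pairs of each type $j$, that misses only $E=O(n^{1-\gamma/3})$ vertices of $W$.

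We cover the missed vertices one at a time, keeping the bounds on the types and using $O(\log n)$ reserved colours each time. Call a spare pair \emph{fresh} if its colour has never been used. Call a vertex \emph{blocked} if its fresh pairs have weight less than $0.6\eta n$. By (a) and (b), only $O(E\log n)$ vertices are ever blocked. Call a type $j$ \emph{good} if at least $a_j/2$ unblocked vertices are currently matched by that type. The other types have total weight $O(E\log n)=o(n)$.

At each vertex, the main pairs of good types therefore have weight at least $(1-2\eta)n$. By (a), every set $S\subset W$ sees at least $(1+5\eta)|S|$ colours in such pairs. So from any unmatched vertex there is an augmenting path of length $O(\log n)$ whose new pairs are of this form. Augment along it. Some good types may now exceed their bounds, by $O(\log n)$ in total. We remove this excess one unit at a time.

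Let type $j$ be in excess. Some type $i$ is then below its bound. The $O(\log n)$ colours used since the augmentation reduce the weight of fresh pairs by more than $0.1\eta n$ at only $O(\log n)$ vertices. As $j$ was good and $a_j\ge n^{\gamma/2}$, some vertex $u$ matched by type $j$ still has fresh pairs of weight at least $\eta n/2$. Let $Y$ be the set of vertices matched by a type $l$ for which $(l,u)$ is fresh. Then $|Y|\ge\eta n/3$.

At least $0.7\eta n$ matched vertices $u''$ are such that $(i,u'')$ is fresh. Let $J$ be the set of types by which they are matched, and fix one such vertex $u''(l')$ for each $l'\in J$. The weight of $J$ is at least $\eta n/2$. By (a) and (c), the fresh pairs $(l',u')\in J\times Y$ have total weight $\Omega(n^2)$.

For such a pair, let $l$ be the current type of $u'$ and consider the three fresh pairs
\[
(l,u),\qquad(l',u'),\qquad(i,u''(l')).
\]
Any coincidence among their vertices or among their colours either determines $u'$ from $l'$ or determines $l'$ from $u'$. So coincidences exclude a weight of only $O(\Delta n)=o(n^2)$. Choose $(l',u')$ with no coincidence, and rematch the three vertices by these pairs. Type $j$ loses a pair, type $i$ gains one, and all other counts are unchanged. This removes one unit of excess and completes the proof.\qed

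\section{Concluding Remarks}\label{conc}
We first show that Theorems \ref{main} and \ref{half} do not extend to all trees. The tree below is one of those used in \cite{BPS} for $1$-factorisations. The new obstruction is that long alternating cycles can survive even when every colour is absent from linearly many vertices.

\begin{prop}\label{counter}
There is an $\alpha<1/2$ such that, for infinitely many $n$, some proper, globally $\alpha n$-bounded colouring of $K_n$ contains no rainbow copy of some $n$-vertex tree with three inner vertices.
\end{prop}
\begin{proof}
Kwan, Sah, Sawhney and Simkin \cite{KSSS} proved that, for any $g$, there are arbitrarily large Steiner triple systems in which no $j$ points contain $j-2$ triples, for $4\le j\le g$. Fix such a system on $\{1,\dots,s\}$ with $g=8$ and $s\ge7$. Write $i\circ j$ for the third point of the triple containing $i$ and $j$. The map $l\mapsto j\circ(i\circ l)$ permutes the points other than $i,j,i\circ j$. A cycle of length $h$ of this map gives $2h$ triples on $2h+2$ points, so $h\ge4$.

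Let $F$ be the field with $2^p$ elements, where $p>s^2$ is prime, and let $\theta$ be a primitive element. All prime factors of $2^p-1$ exceed $p$, so $\theta^e$ is primitive whenever $0<|e|\le s^2$. Take the vertex set $\{1,\dots,s\}\times F$, divided into \emph{blocks} by the first coordinate. For $i\ne l$, give the edge between $(i,a)$ and $(l,b)$ the colour $(i\circ l,\ \theta^la+\theta^ib)$. Give the edge between $(i,a)$ and $(i,b)$ a new colour $(i,*,a+b)$. This colouring is proper, and every colour is absent from a whole block. So it is globally $\alpha n$-bounded with $\alpha=1/2-1/(2s)$.

Let $T$ consist of two stars, with centres $x$ and $y$, that share exactly one leaf, where $x$ has degree $7|F|/2$. Suppose that $T$ has a rainbow copy. If $x$ and $y$ lie in the same block, then the same $n-1$ colours are present at both. The copy must use all of them, but it cannot use $c(xy)$.

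So $x$ and $y$ lie in different blocks $i$ and $j$. For a vertex $v=(l,b)$ outside the blocks $i,j,i\circ j$, define $\psi(v)$ by $c(xv)=c(y\psi(v))$. Then $\psi(v)=(j\circ(i\circ l),\ \theta^{i-j}b+b_l)$, where $b_l$ does not depend on $b$. Going once around a cycle of $h$ blocks gives an affine map of $F$ with the primitive multiplier $\theta^{h(i-j)}$. Hence $\psi$ has one cycle of length $h$ and one of length $h(|F|-1)$ in these blocks.

If $v$ is adjacent to $x$ in the copy, then $\psi(v)$ is not adjacent to $y$, and so it is adjacent to $x$. Thus the neighbours of $x$ outside the three blocks form a union of cycles of $\psi$. The degree of $x$ is therefore at most $3|F|+s$ or at least $4(|F|-1)$, a contradiction.
\end{proof}

We have not determined the supremum of the $\alpha$ for which all spanning trees can be found. The construction shows only that it is less than $1/2$.

Theorem \ref{almost} does not settle the conjecture of Montgomery, Pokrovskiy and Sudakov for trees with fewer than $n^{1-\gamma}$ inner vertices, where our error term is polynomial rather than constant. For such trees one needs a matching with a prescribed number of edges from each of several given matchings. This is closely related to the multiplicity version of the Ryser--Brualdi--Stein conjecture \cite{AFMS}. A natural test case is a very large star with a path attached to its centre.

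Finally, we did not try to optimise the constants $20$ and $44$. The first cannot be $0$ by \cite{MM}. It would be interesting to know whether it can be $1$.

\end{document}
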